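\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\K}{\mathbb K}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\e}{\varepsilon}
\newcommand{\op}{\mathrm{op}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\LN}{\mathbf L_N}
\newcommand{\tLN}{\widetilde{\mathbf L}_N}

\begin{document}

\title[Rearranged series in a bounded orthonormal system]{Lebesgue-type inequalities for rearranged Fourier series in a uniformly bounded orthonormal system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a uniformly bounded orthonormal system in which the Fourier series of every continuous function has a uniformly convergent rearrangement. The rearranged partial sums satisfy a Lebesgue-type inequality with an absolute constant. Thus Olevskii's divergence theorem fails once the order may depend on the function, and Ul'yanov's question, recently answered in the negative for the trigonometric system, has a positive answer for another bounded orthonormal system. The system comes from random orthogonal matrices, corrected so that all their entries are $O(n^{-1/2})$.
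\end{abstract}

\maketitle

\section{Introduction and main results}

Let $\K=\R$ or $\C$, let $\T=\R/\mathbb Z$, and let $C(\T)$ be the space of continuous $\K$-valued functions with the uniform norm. An orthonormal system $\Phi=\{\varphi_n\}_{n=1}^\infty\subset C(\T)$ is \emph{uniformly bounded} if $\sup_n\|\varphi_n\|_\infty<\infty$. With its coefficient functionals it is then a seminormalized biorthogonal system. Put $P_Af=\sum_{n\in A}\langle f,\varphi_n\rangle\varphi_n$ and
\[
\sigma_N(f)=\inf_{|A|\le N,\ a_n\in\K}\Big\|f-\sum_{n\in A}a_n\varphi_n\Big\|_\infty,
\qquad
\widetilde\sigma_N(f)=\inf_{|A|\le N}\|f-P_Af\|_\infty .
\]
Let $E_N(f)$ be the uniform distance from $f$ to the trigonometric polynomials of degree at most $N$. For a permutation $\pi$ of $\mathbb N$ write
\[
S^\pi_Nf=\sum_{k=1}^N\langle f,\varphi_{\pi(k)}\rangle\,\varphi_{\pi(k)} .
\]
We ask whether every continuous function can be recovered by adding its Fourier terms one at a time. There are three natural ways of choosing the order.

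\emph{A fixed order} never works. Olevskii \cite{Ol} proved that no uniformly bounded orthonormal system is a Schauder basis of $C(\T)$; see also Szarek \cite{Sz}.

\emph{The greedy order} arranges the coefficients by decreasing modulus. Its efficiency is measured by the least constants $\LN$ and $\tLN$ for which the error after $N$ steps is at most $\LN\sigma_N(f)$ and $\tLN\widetilde\sigma_N(f)$. Temlyakov \cite{Tem} showed that $\LN\approx\sqrt N$ for the trigonometric system. Bern\'a, Blasco, Garrig\'os, Hern\'andez and Oikhberg \cite{BBGHO} estimated these constants for general biorthogonal systems by means of democracy functions, and the order of $\LN$ was later characterized in \cite{AAB}. In $L^p$, $1<p<\infty$, Nielsen \cite{Ni} found a uniformly bounded orthonormal basis with $\tLN=O(1)$. The space $C(\T)$, however, has no quasi-greedy Schauder basis \cite{DKK}.

\emph{An arbitrary order, depending on $f$,} is the remaining possibility. In 1964 Ul'yanov \cite{Ul} asked whether it suffices for the trigonometric system. R\'ev\'esz \cite{Re} obtained a rearrangement with a uniformly convergent subsequence of partial sums. Konyagin \cite{Ko} showed that the terms of a polynomial of degree $n$ can be ordered with a loss of only $O(\log\log n)$. The question has now been answered in the negative \cite{U26}: there is a continuous function whose trigonometric Fourier series diverges somewhere in every order.

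The classical divergence theorems tend to hold for all uniformly bounded orthonormal systems. Olevskii's theorem extends the example of du Bois-Reymond in this way, and Bochkarev's theorem \cite{Bo} extends that of Kolmogorov, with divergence on a set of positive measure. We show that divergence in every order is an exception.

\begin{theorem}\label{main}
There are a constant $C$ and an orthonormal basis $\Phi=\{\varphi_n\}_{n=1}^\infty$ of $L^2(\T)$, consisting of $\K$-valued trigonometric polynomials with
\[
\|\varphi_n\|_\infty\le C,\qquad \deg\varphi_n\le 4n/3,
\]
such that for every $f\in C(\T)$ there is a permutation $\pi$ of $\mathbb N$ for which
\begin{equation}\label{leb}
\|f-S_N^\pi f\|_\infty\le C\,E_{\lfloor N/6\rfloor}(f),\qquad N=1,2,\dots
\end{equation}
The permutation preserves each dyadic block $(2^j,2^{j+1}]$. In particular, the $\Phi$-Fourier series of every continuous function has a uniformly convergent rearrangement.
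\end{theorem}

If an index may be used more than once, we also get Lebesgue-type inequalities relative to best $N$-term approximation.

\begin{corollary}\label{Nterm}
Let $\Phi$ be the system of Theorem \ref{main} and let $f\in C(\T)$.

(i) There are scalars $b_k$ and indices $n_k$, not necessarily distinct, such that
\[
\Big\|f-\sum_{k=1}^Nb_k\varphi_{n_k}\Big\|_\infty\le C\sigma_{\lfloor N/6\rfloor}(f),\qquad N=1,2,\dots
\]

(ii) There are sets $A_0=\emptyset,A_1,A_2,\dots$, each differing from the preceding one by at most one index, such that $\|f-P_{A_N}f\|_\infty\le C\widetilde\sigma_{\lfloor N/6\rfloor}(f)$ for all $N$.
\end{corollary}

Two comments are in order. First, the gain comes entirely from the choice of order. No fixed order of $\Phi$ works, and its greedy constants satisfy $\LN\approx\tLN\approx\sqrt N$, just as for the trigonometric system; see \S\ref{greedy}. Secondly, the point is to have orthonormality and boundedness together. The Franklin system is an unbounded orthonormal Schauder basis of $C[0,1]$. Without orthogonality, biorthogonal systems whose expansions converge in an order depending on the vector were constructed in all separable Banach spaces by Terenzi \cite{Ter}.

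Theorem \ref{main} follows from a finite-dimensional statement. The norms $\|\cdot\|_p$ on $\K^n$ are always unnormalized.

\begin{theorem}\label{finite}
There is a constant $C$ with the following property. For every $n$ there are orthogonal vectors $\psi_1,\dots,\psi_n\in\K^n$, with $\|\psi_i\|_2=\sqrt n$ and $\|\psi_i\|_\infty\le C$, such that each $a\in\K^n$ admits a permutation $\pi$ with
\begin{equation}\label{steinitz}
\max_{N\le n}\Big\|\sum_{k=1}^Na_{\pi(k)}\psi_{\pi(k)}\Big\|_\infty
\le C\Big\|\sum_{i=1}^na_i\psi_i\Big\|_\infty .
\end{equation}
\end{theorem}

We need these vectors to behave like the columns of a random orthogonal matrix, multiplied by $\sqrt n$. Such columns have entries of size $\sqrt{\log n}$, so the matrix must be corrected.

Let $G=SO(n)$ if $\K=\R$ and $G=U(n)$ if $\K=\C$, with Haar probability $\PP$. A \emph{monomial matrix} is a permutation matrix whose ones are replaced by unimodular scalars. A \emph{symmetry} is a map $X\mapsto PXP'$ with $P,P'$ monomial, where $\det P=\det P'$ in the real case. A set is \emph{invariant} if all symmetries preserve it, and a matrix-valued map is \emph{equivariant} if it commutes with them. We denote the operator and Hilbert--Schmidt norms by $\|\cdot\|_\op$ and $\|\cdot\|_\HS$.

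\begin{theorem}\label{flat}
There is $\e_*\in(0,\frac1{100})$ such that, for $0<\e\le\e_*$ and $n\ge3$, there are an invariant Borel set $\Omega\subset G$ with $\PP(\Omega)\ge1-3\e$ and an equivariant map $U:\Omega\to G$ satisfying, for $\omega,\omega'\in\Omega$,
\[
\max_{x,i}|U(\omega)_{xi}|\le\frac{2}{\e\sqrt n},\qquad \|U(\omega)-\omega\|_\op\le3\e,
\]
\begin{equation}\label{holder}
\|U(\omega)-U(\omega')\|_\op\le2\|\omega-\omega'\|_\HS^{1/2}.
\end{equation}
\end{theorem}

By \eqref{holder}, the corrected matrix still enjoys concentration of measure. To prove Theorem \ref{finite} we split the terms of $\sum a_i\psi_i$ at random. This creates a few high peaks. It turns out that, whenever peaks can occur, the expansion contains enough small terms to cancel them by changing places.

Random splitting is already used in \cite{Re,Ko}. Repeated truncation and correction of peaks goes back to de Leeuw, Kahane and Katznelson \cite{dLKK}. Theorem \ref{flat} may be seen as a matrix analogue of that method and of the truncation algorithm of Lyubarskii and Vershynin \cite{LV}. The final rounding relies on Spencer's theorem \cite{Sp}.

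After the preliminaries in \S\ref{prelim}, we prove Theorem \ref{flat} in \S\ref{flattening} and select a suitable matrix in \S\ref{props}. Theorems \ref{finite} and \ref{main} are proved in \S\ref{splitting} and \S\ref{gluing}. In \S\ref{greedy} we return to the greedy algorithm.

\section{Preliminaries}\label{prelim}

\subsection{Notation}
The letters $C,c$ denote positive absolute constants which may change at each occurrence. We write $(u,v)=\operatorname{Re}\langle u,v\rangle$ on $\K^n$. If $F$ is a real-linear subspace, $P_F$ is the orthogonal projection onto $F$ for this real inner product. For $t>0$ let
\[
\tau_t(z)=z\,(1-t/|z|)_+,\qquad \tau_t(0)=0 .
\]
This map is $1$-Lipschitz on $\K$, and $|z-\tau_t(z)|=\min\{|z|,t\}$. We apply it entrywise to vectors and matrices. Lipschitz constants on spaces of matrices refer to $\|\cdot\|_\HS$.

\subsection{Concentration and symmetry}\label{sym}
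Let $n\ge3$. The concentration inequality on $G$ \cite[Theorem 5.17]{Mec}, applied to a distance function, gives
\begin{equation}\label{iso}
\PP\{\omega:\operatorname{dist}_\HS(\omega,\mathcal A)\ge t\}\le Ce^{-cnt^2}
\qquad\text{whenever }\PP(\mathcal A)\ge\tfrac14 .
\end{equation}
We write $\PP_\Omega$ and $\EE_\Omega$ for probability and expectation conditioned on $\Omega$.

\begin{lemma}\label{conc}
Let $\PP(\Omega)\ge\frac12$ and $\alpha\in\{\frac12,1\}$. If $Y:\Omega\to\K$ satisfies $|Y(\omega)-Y(\omega')|\le L\|\omega-\omega'\|_\HS^\alpha$, then
\[
\PP_\Omega\{|Y-\EE_\Omega Y|>t\}\le C\exp\big(-cn(t/L)^{2/\alpha}\big).
\]
Consequently, for $L$-Lipschitz functions $Y_1,\dots,Y_M$ on $\Omega$,
\begin{equation}\label{max}
\EE_\Omega\max_k|Y_k-\EE_\Omega Y_k|\le CL\sqrt{\ln(2M)/n}.
\end{equation}
\end{lemma}

\begin{proof}
We may take $Y$ real. If $y$ is a median under $\PP_\Omega$, apply \eqref{iso} to $\{Y\le y\}$ and $\{Y\ge y\}$. This gives the tail bound with $y$ in place of the mean. Integration gives $|y-\EE_\Omega Y|\le CLn^{-\alpha/2}$, and the first assertion follows. For \eqref{max}, integrate the union bound.
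\end{proof}

Suppose that $\Omega$ is invariant and that $X$ is a bounded equivariant matrix-valued map on $\Omega$. Under $\PP_\Omega$, all entries of $X$ have the same law and mean zero. Moreover, the law of each row and each column is unchanged if its coordinates are permuted or multiplied by unimodular scalars. In the real case, the determinant condition is met by changing the sign of another row or column.

\subsection{Rademacher sums}
For $a\in\K^n$ and $p\ge1$ let
\[
\kappa_p(a)=\min\{\|a'\|_1+\sqrt p\,\|a''\|_2:\ a=a'+a''\}.
\]
This is a lattice norm, and $\kappa_p\le\kappa_{\lambda p}\le\sqrt\lambda\,\kappa_p$ for $\lambda\ge1$. For independent random signs $r_i$, the theorem of Montgomery-Smith and Hitczenko \cite{MS,Hi} states that
\begin{equation}\label{rad}
c\,\kappa_p(a)\le\Big\|\sum_i r_ia_i\Big\|_{L^p}\le C\kappa_p(a),\qquad p\ge1 .
\end{equation}
The complex case follows from the real one by taking real and imaginary parts.

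\subsection{Rounding}
We use Spencer's theorem \cite{Sp} in the form obtained by combining it with the rounding lemma of \cite{LSV}. Given at most $s$ vectors $z_i\in[-1,1]^M$, where $s\le M$, and numbers $t_i\in[0,1]$, there is a set $I$ of indices such that
\begin{equation}\label{spencer}
\Big\|\sum_{i\in I}z_i-\sum_it_iz_i\Big\|_\infty\le C\sqrt{s\ln(eM/s)} .
\end{equation}

\begin{lemma}\label{round}
Let $1\le|T|\le n$. For $i\in T$, let $v_i\in\K^n$ satisfy $\|v_i\|_\infty\le1$, and let $(p_{i1},\dots,p_{iQ})$ be a probability vector. Then $T$ has a partition $T_1,\dots,T_Q$ such that, for every $l$,
\[
\Big\|\sum_{i\in T_l}v_i-\sum_{i\in T}p_{il}v_i\Big\|_\infty\le CQ\sqrt{|T|\ln(eQn/|T|)} .
\]
\end{lemma}

\begin{proof}
Write $p_{il}=(1-p_{iQ})q_{il}$ for $l<Q$, with $(q_{il})_{l<Q}$ a probability vector. Apply \eqref{spencer}, with $M=2Qn$, to $t_i=p_{iQ}$ and to the real and imaginary parts of $z_i=(v_i,q_{i1}v_i,\dots,q_{i,Q-1}v_i)$. Put $T_Q=I$. The right side of \eqref{spencer} bounds the error for $l=Q$. For $l<Q$ it also bounds the distance from $\sum_{T\setminus I}q_{il}v_i$ to $\sum_Tp_{il}v_i$. Repeat on $T\setminus I$ with the weights $q_{il}$, and add the errors.
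\end{proof}

\section{Orthogonal matrices with small entries}\label{flattening}

In the next two lemmas, $\Omega$ is invariant, $\PP(\Omega)\ge\frac12$, and $U:\Omega\to G$ is equivariant and $L$-Lipschitz. Fix $b>0$ and $0<\delta\le1$, and assume that
\[
R=\tau_{b/\sqrt n}(U)\quad\text{has at most $\delta n^2$ nonzero entries at each point of }\Omega .
\]
The map $R$ is also equivariant and $L$-Lipschitz. Let $R,R'$ be two of its values. Since $R-R'$ has at most $2\delta n^2$ nonzero entries,
\begin{equation}\label{sparse}
|\langle(R-R')v,u\rangle|\le n\sqrt{2\delta}\,\|u\|_\infty\|v\|_\infty\|R-R'\|_\HS .
\end{equation}

\subsection{The norm of the excess}

\begin{lemma}\label{excess}
We have $\EE_\Omega\|R\|_\op\le CL\delta^{1/7}$.
\end{lemma}

\begin{proof}
Put $\beta=\delta^{1/3}$. Let $\mathcal V$ consist of the vectors of the Euclidean unit ball with at most $\beta n$ nonzero coordinates, and $\mathcal W$ of those with $\|v\|_\infty\le(\beta n)^{-1/2}$. Every unit vector belongs to $\mathcal V+\mathcal W$. Hence
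\begin{equation}\label{three}
\|R\|_\op\le\sup_{v\in\mathcal V}\|Rv\|_2+\sup_{u\in\mathcal V}\|R^*u\|_2
+\sup_{u,v\in\mathcal W}|\langle Rv,u\rangle| .
\end{equation}

By \S\ref{sym} we have $\PP_\Omega\{R_{11}\ne0\}\le\delta$ and $\EE_\Omega|\sqrt n\,U_{11}|^4\le CL^4$. Distinct entries of a row of $R$ are uncorrelated. So, for fixed $v$ with $\|v\|_2\le1$, the Cauchy--Schwarz inequality gives
\[
\EE_\Omega\|Rv\|_2^2\le n\,\EE_\Omega|R_{11}|^2\le CL^2\delta^{1/2}.
\]
If $\beta n<1$ then $\mathcal V=\{0\}$. Otherwise take a $\frac12$-net in the unit ball of each coordinate subspace of dimension $\lfloor\beta n\rfloor$. These nets have at most $\exp(C\beta n\ln(e/\beta))$ points altogether, and the first supremum in \eqref{three} is at most twice the maximum over them. By \eqref{max}, its expectation is at most $CL\big(\delta^{1/4}+\sqrt{\beta\ln(e/\beta)}\big)$. The second supremum is treated in the same way.

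The symmetric convex body $\mathcal W$ has a $\frac12$-net, in its own norm, with at most $5^{2n}$ points. The third supremum is at most four times the maximum over pairs from this net. For each pair, $\langle Rv,u\rangle$ has mean zero and is $(L\sqrt{2\delta}/\beta)$-Lipschitz, by \eqref{sparse}. So the expectation of this supremum is at most $CL\sqrt\delta/\beta$. Each of these bounds is at most $CL\delta^{1/7}$.
\end{proof}

\subsection{One correction step}

\begin{lemma}\label{step}
Suppose in addition that $\|R\|_\op\le\eta\le\frac12$ on $\Omega$ and that $b^2\sqrt\delta\le\eta$. Define
\[
S=R^*U-U^*R,\qquad U^+=U\exp(S).
\]
Then $U^+:\Omega\to G$ is equivariant and $4L$-Lipschitz, $\|U^+-U\|_\op\le2\eta$, and
\[
\PP_\Omega\{\sqrt n\,|U^+_{xi}|>b+t\}\le C\exp\big(-ct^2/(L\eta)^2\big),\qquad t>0 .
\]
\end{lemma}

\begin{proof}
Equivariance is immediate. As $S^*=-S$ and $\|S\|_\op\le2\eta$, we have $U^+\in G$ and $\|U^+-U\|_\op\le2\eta$.

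Use primes for values at a second point of $\Omega$, and put $d=\|U-U'\|_\HS$. Then $\|R-R'\|_\HS\le d$ and $\|S-S'\|_\HS\le2(1+\eta)d\le3d$. The exponential is $1$-Lipschitz on skew-adjoint matrices, so $U^+$ is $4L$-Lipschitz.

The entries of $U-R$ are bounded by $b/\sqrt n$, and
\[
W:=U^+-(U-R)=UR^*U+U(e^S-I-S)
\]
is equivariant. By Lemma \ref{conc}, it suffices to prove that $|W_{xi}-W'_{xi}|\le C\eta d$.

For the second summand of $W$ this follows from the power series. Indeed, $e^S-I-S$ has operator norm at most $C\eta^2$, and it changes by at most $(e^{2\eta}-1)\|S-S'\|_\HS$ in Hilbert--Schmidt norm.

The $(x,i)$ entry of the first summand is $\langle u,Rv\rangle$, where $u=Ue_i$, $v=U^*e_x$, and the $e_i$ are the coordinate vectors. We have
\[
|\langle u,R'v\rangle-\langle u',R'v'\rangle|\le2\eta d .
\]
The vectors $u-Re_i$ and $v-R^*e_x$ lie in the unit ball, are within $\eta$ of $u$ and $v$, and have entries bounded by $b/\sqrt n$. Therefore \eqref{sparse} gives
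\[
|\langle u,(R-R')v\rangle|\le(2\eta+b^2\sqrt{2\delta})\,d\le4\eta d. \qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{flat}}
Put
\[
\e_j=16^{-j}\e,\qquad b_0=1/\e,\qquad b_{j+1}=b_j+2^{-j},
\]
so that $b_j\le2/\e$. We construct decreasing invariant Borel sets $\Omega_j$ with $\PP(\Omega_j\setminus\Omega_{j+1})\le2\e_j$, and equivariant $4^j$-Lipschitz maps $U_j:\Omega_j\to G$, such that for all $x,i$
\begin{equation}\label{ind}
\PP\{\omega\in\Omega_j:\sqrt n\,|U_j(\omega)_{xi}|>b_j\}\le\e_j^{22}.
\end{equation}
The smallness required of $\e_*$ below does not depend on $j$ or $n$.

Start with $\Omega_0=G$ and $U_0(\omega)=\omega$. Lemma \ref{conc} bounds the probability in \eqref{ind} by $Ce^{-c/\e^2}\le\e^{22}$.

Given $U_j$, let $R_j=\tau_{b_j/\sqrt n}(U_j)$. First discard the points where $R_j$ has more than $\e_j^{21}n^2$ nonzero entries. By \eqref{ind} and Markov's inequality, they have measure at most $\e_j$. From the remainder discard the points where $\|R_j\|_\op>\e_j$. By Lemma \ref{excess}, these have measure at most $C4^j\e_j^2\le\e_j$. What is left is an invariant set $\Omega_{j+1}$. All these sets have measure at least $1-3\e$.

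Since $b_j^2\e_j^{21/2}\le\e_j$, Lemma \ref{step} applies on $\Omega_{j+1}$ with $\eta=\e_j$. Put $U_{j+1}=U_j^+$. Taking $t=2^{-j}$, we bound the next probability in \eqref{ind} by
\[
C\exp(-c\,4^j/\e^2)\le\e_{j+1}^{22}.
\]
This completes the induction.

On $\Omega=\bigcap\Omega_j$, the maps $U_j$ converge to an equivariant map $U$, and $\|U-U_j\|_\op\le3\e_j$. As $R_j\to0$, the entries of $U$ are bounded by $2/(\e\sqrt n)$. Finally, with $d=\|\omega-\omega'\|_\HS$,
\[
\|U(\omega)-U(\omega')\|_\op\le4^jd+6\e\,16^{-j},\qquad j\ge0 .
\]
For $0<d\le1$, choosing $j$ with $16^{-j-1}<d\le16^{-j}$ gives \eqref{holder}. For $d>1$ the inequality is trivial. \qed

\section{Choice of the matrix}\label{props}

We fix $\e=\e_*$ in Theorem \ref{flat} and put $B=2/\e_*$. In this section, probabilities and expectations refer to $\PP_\Omega$.

\begin{proposition}\label{good}
There are absolute constants $A,m_0,n_0$ such that, for $n\ge n_0$, some matrix $V\in G$ has the following properties. The vectors $\psi_i=\sqrt n\,Ve_i$ satisfy $\|\psi_i\|_\infty\le B$, and:

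(a) If $a\ne0$ and $\|\sum a_i\psi_i\|_\infty\le1$, then
\[
\kappa_p(a)\le A,\qquad\text{where } p=1+\ln(\sqrt n/\|a\|_1).
\]

(b) Let $F\subset\K^n$ be a real-linear subspace of real dimension $m\ge m_0$ on which $\|\mu\|_1\le m^{-10}\sqrt n\,\|\mu\|_2$. Then all but at most $An/m$ indices $i$ satisfy
\[
\|P_F(\lambda\psi_i)\|_2\ge|\lambda|\qquad\text{for every }\lambda\in\K .
\]
\end{proposition}

In (a), orthogonality gives $\|a\|_2\le1$, so that $\|a\|_1\le\sqrt n$ and $p\ge1$.

\subsection{A uniform estimate}
Let
\[
\Sigma_m=\{v\in\K^n:\ \|v\|_2\le1,\ \|v\|_1\le m^{-10}\sqrt n\}.
\]

\begin{lemma}\label{net}
Let $m_0$ be a sufficiently large absolute constant, $m_0\le m\le n^{1/20}$ and $1\le r\le m$. Let $\Psi:(\K^n)^r\to\R$ be $1$-Lipschitz for the Euclidean norm. With probability at least $1-Ce^{-c\sqrt n}$,
\[
|\Psi(Uv_1,\dots,Uv_r)-\EE\Psi(Uv_1,\dots,Uv_r)|\le1/m
\quad\text{for all }v_1,\dots,v_r\in\Sigma_m .
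\]
The same holds with $U^*$ in place of $U$.
\end{lemma}

\begin{proof}
Keeping only the $s=\lceil m^{-10}n\rceil$ largest coordinates of $v\in\Sigma_m$ produces a Euclidean error of at most $\|v\|_1/\sqrt s\le m^{-5}$. Take $m^{-5}$-nets in the unit balls of all coordinate subspaces of dimension $s$. Their union $\mathcal N$ approximates $\Sigma_m$ within $2m^{-5}$, and $\ln|\mathcal N|\le Cnm^{-10}\ln m$.

For a fixed tuple in $\mathcal N^r$, \eqref{holder} allows us to use Lemma \ref{conc} with $\alpha=\frac12$ and $L=2\sqrt m$. A deviation exceeding $1/(2m)$ has probability at most $C\exp(-cnm^{-6})$. The union bound over $\mathcal N^r$ is at most
\[
C\exp(Cnm^{-9}\ln m-cnm^{-6}),
\]
which is bounded by $Ce^{-c\sqrt n}$ in our range of $m$. Passing from $\mathcal N^r$ to $\Sigma_m^r$ adds at most $4m^{-9/2}\le1/(2m)$.
\end{proof}

\subsection{Proof of Proposition \ref{good}}
The functions
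\begin{align*}
\Psi(z)&=\frac1n\sum_{x=1}^n\big(\sqrt n\,|z(x)|-1\big)_+,\\
\Psi_m(z_1,\dots,z_m)&=\frac1n\sum_{i=1}^n
\Big(2-\min_{\lambda\in\K,\,|\lambda|=1}\Big[n\sum_{j=1}^m\big(\operatorname{Re}\lambda\overline{z_j(i)}\big)^2\Big]^{1/2}\Big)_+
\end{align*}
are $1$-Lipschitz, by the Cauchy--Schwarz inequality. For large $n$, there is a value $V$ of $U$ for which the conclusion of Lemma \ref{net} holds for $(\Psi,U)$ and for $(\Psi_m,U^*)$, simultaneously for all integers $m_0\le m\le n^{1/20}$. Fix this $V$. The letter $U$ still denotes the random matrix.

\emph{Proof of (a).} If $\|a\|_1\le1$, then $\kappa_p(a)\le1$. Otherwise put $m=\lfloor(\sqrt n/\|a\|_1)^{1/10}\rfloor\le n^{1/20}$. If $m<m_0$, then $\kappa_p(a)\le\sqrt p\le C$. So assume that $m\ge m_0$.

Since $a\in\Sigma_m$ and $\Psi(Va)=0$, we have $\EE\Psi(Ua)\le1/m$. Hence, for some row $\zeta$ of $\sqrt n\,U$, the variable $Y=\sum a_i\zeta_i$ satisfies $\PP\{|Y|\ge2\}\le1/m$.

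We have $|\zeta_i|\le B$ and $\EE|\zeta_i|^2=1$, so $\EE|\zeta_i|\ge1/B$. By \S\ref{sym}, independent random signs may be inserted in $Y$. Apply \eqref{rad} conditionally on $\zeta$, and use Jensen's inequality for the lower bound. This gives $c\kappa_q(a)\le\|Y\|_{L^q}\le C\kappa_q(a)$ for $q\ge1$. By H\"older's inequality,
\[
c\kappa_q(a)\le\|Y\|_{L^q}\le2+m^{-1/(2q)}\|Y\|_{L^{2q}}\le2+Cm^{-1/(2q)}\kappa_q(a).
\]
Take $q=\theta\ln m$, with $\theta>0$ so small that $Ce^{-1/(2\theta)}\le c/2$. We may assume that $\theta\ln m_0\ge1$. Then $\kappa_q(a)\le4/c$. Since $p\le1+10\ln(m+1)\le Cq$, (a) follows.

\emph{Proof of (b).} The hypothesis forces $m\le n^{1/20}$. Let $\zeta$ be a column of $\sqrt n\,U$, let $Z=\|P_F\zeta\|_2^2$, and let $d=\dim_\R\K$. We claim that
\begin{equation}\label{var}
\EE Z=m/d,\qquad\operatorname{Var}Z\le Cm .
\end{equation}
Write $Z=\sum_{x,y}(P_{xy}\zeta_y,\zeta_x)$, where the $P_{xy}$ are the real $d\times d$ blocks of $P_F$. Note that
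\[
\sum_x\operatorname{tr}P_{xx}=\sum_{x,y}\|P_{xy}\|_\HS^2=m .
\]
Conditionally on all the moduli $|\zeta_x|$, the phases are independent and uniform. Terms belonging to different unordered pairs $\{x,y\}$ are then uncorrelated, so the conditional variance is at most $CB^4m$. The conditional mean is $d^{-1}\sum_x|\zeta_x|^2\operatorname{tr}P_{xx}$. The variables $|\zeta_x|^2$ are exchangeable and have sum $n$, so they have mean one and nonpositive covariances. As $\operatorname{tr}P_{xx}\ge0$, the conditional mean has expectation $m/d$ and variance at most $B^4m$. This proves \eqref{var}.

For each fixed unimodular $\lambda$, Chebyshev's inequality now shows that $\|P_F(\lambda\zeta)\|_2^2$ is within $m/20$ of $m/d$, except with probability $C/m$. In the complex case this is a real quadratic form in $\lambda$. If the estimate holds for the three values $\lambda=1,e^{\pi\mathrm i/4},e^{\pi\mathrm i/2}$, then by polarization it holds on the whole unit circle with $3m/20$ in place of $m/20$. Taking $m_0\ge16$, we obtain in both cases
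\[
\PP\Big\{\min_{|\lambda|=1}\|P_F(\lambda\zeta)\|_2<2\Big\}\le C/m .
\]
Let $\nu_1,\dots,\nu_m$ be a real orthonormal basis of $F$. The last estimate gives $\EE\Psi_m(U^*\nu_1,\dots,U^*\nu_m)\le C/m$. Since $\nu_j\in\Sigma_m$,
\[
\frac1n\sum_i\Big(2-\min_{|\lambda|=1}\|P_F(\lambda\psi_i)\|_2\Big)_+
=\Psi_m(V^*\nu_1,\dots,V^*\nu_m)\le\frac Cm .
\]
Every exceptional index in (b) contributes at least $1/n$ to the left side. \qed

\section{Proof of Theorem \ref{finite}}\label{splitting}

For $n<n_0$ we may take $\psi_i=\sqrt n\,e_i$. From now on $n\ge n_0$, and the $\psi_i$ are given by Proposition \ref{good}.

\subsection{A splitting property}

\begin{proposition}\label{split}
There is an absolute constant $Q\in\mathbb N$ such that, whenever $\|\sum a_i\psi_i\|_\infty\le1$, the set $\{1,\dots,n\}$ has a partition $K_0,K_1,\dots,K_Q$ with
\[
\sum_{i\in K_0}|a_i|\le Q,\qquad
\Big\|\sum_{i\in K_l}a_i\psi_i\Big\|_\infty\le\frac12\quad(1\le l\le Q).
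\]
\end{proposition}

\begin{proof}
The constants $C,c$ below do not depend on $Q$, and all inequalities are asserted for $Q$ larger than an absolute constant. We may assume that $a\ne0$. Recall that $\|a\|_2\le1$, and set
\[
\delta=\frac{\|a\|_1}{Q\sqrt n}\le\frac1Q,\qquad k=\ln\frac1\delta .
\]

\emph{Step 1: removing the large coefficients.}
With $p$ as in Proposition \ref{good}(a), we have $k\le p\ln Q$. Hence $\kappa_k(a)\le H:=A\sqrt{\ln Q}$. Write $a=a'+a''$ with $\|a'\|_1\le H$ and $\|a''\|_2^2\le H^2/k$. Let
\[
K_0=\{i:|a_i'|>|a_i''|\}\cup\{i:|a_i|>1/(k\sqrt Q)\}.
\]
We have $|a_i|\le2|a_i'|$ on the first of these sets, and $|a_i|\le2|a_i''|$ off it. Thus
\[
\sum_{i\in K_0}|a_i|\le2H+4H^2\sqrt Q\le C\sqrt Q\ln Q\le Q/2 .
\]
In particular, $g=\sum_{i\notin K_0}a_i\psi_i$ satisfies $\|g\|_\infty\le1+C\sqrt Q\ln Q\le Q/8$. Moreover,
\begin{equation}\label{small}
\max_{i\notin K_0}|a_i|\le\frac1{k\sqrt Q},\qquad
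\sum_{i\notin K_0}|a_i|^2\le\frac{C\ln Q}{k}.
\end{equation}

\emph{Step 2: reserving some terms.}
If $\delta^6n<1$, put $T=\emptyset$. Otherwise we choose a set $T$, disjoint from $K_0$, with
\begin{equation}\label{reserve}
|T|=\lceil\delta^6n\rceil,\qquad
\frac{\delta}{\sqrt n}\le|a_i|\le\frac1{\delta\sqrt n}\quad(i\in T).
\end{equation}
To see that this is possible, recall that $\|a\|_1=Q\delta\sqrt n$. The coefficients below the indicated range contribute at most $\delta\sqrt n$ to this sum. So do those above it, since $\|a\|_2\le1$. As $\delta\sqrt n\ge1$, those in $K_0$ contribute at most $\frac Q2\delta\sqrt n$. The remaining ones contribute at least $\delta\sqrt n$, so there are at least $\delta^2n\ge\lceil\delta^6n\rceil$ of them.

\emph{Step 3: a random partition.}
Let $J$ be the complement of $K_0\cup T$. Assign its elements independently and uniformly to sets $J_1,\dots,J_Q$, and put
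\[
X_l=\sum_{i\in J}\Big(\mathbf 1_{J_l}(i)-\frac1Q\Big)a_i\psi_i,\qquad\text{so that}\quad\sum_{l=1}^QX_l=0 .
\]
Fix a coordinate $x$. By \eqref{small}, the summands of $X_l(x)$ and the sum of their variances are both bounded by $C/(k\sqrt Q)$. Bernstein's inequality gives $\PP\{|X_l(x)|>t\}\le4\exp(-ck\sqrt Q\,t)$ for $t\ge\frac1{16}$. Therefore
\begin{equation}\label{peaks}
\EE\,|\tau_{1/16}(X_l(x))|^2\le C\delta^{c\sqrt Q}\le\delta^{201}.
\end{equation}

\emph{Step 4: the reserved terms can cancel the peaks.}
Consider the symmetric convex body
\[
\mathcal Z=\Big\{y+\sum_{i\in T}w_ia_i\psi_i:\ \|y\|_\infty\le\tfrac18,\ w_i\in[-\delta^2,\delta^2]\Big\}.
\]
Its support function is the real norm
\[
h(\mu)=\tfrac18\|\mu\|_1+\delta^2\sum_{i\in T}|(a_i\psi_i,\mu)| .
\]
We claim that
\begin{equation}\label{claim}
\PP\{X_l\notin\mathcal Z\}<\delta,\qquad 1\le l\le Q .
\end{equation}
If $\delta^6n<1$, then \eqref{peaks} gives $\PP\{\|X_l\|_\infty>\frac18\}\le256\,n\delta^{201}<\delta$. So assume \eqref{reserve}, and suppose that \eqref{claim} fails for some $l$.

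Put $m=\lceil\delta^{-7}\rceil$ and $\eta=\delta^{100}$. Let $Y_1,\dots,Y_m$ be independent, each distributed as $X_l$ conditioned on $X_l\notin\mathcal Z$. By separation there is a vector $\mu_j$, depending only on $Y_j$, with
\[
h(\mu_j)=1<(Y_j,\mu_j).
\]
Let $R_j=\tau_{1/16}(Y_j)$. Since $\|\mu_j\|_1\le8$, we have $(R_j,\mu_j)\ge\frac12$. By \eqref{peaks}, $\EE|R_j(x)|^2\le\eta^2$ for every $x$. Thus $\EE\|R_j\|_2\le\eta\sqrt n$, and independence gives $\EE|(R_j,\mu_{j'})|\le8\eta$ for $j\ne j'$. We may therefore fix a realization in which
\[
\frac1{\sqrt n}\sum_j\|R_j\|_2+\sum_{j\ne j'}|(R_j,\mu_{j'})|\le8m^2\eta\le\frac14 .
\]
Let $\mu=\sum t_j\mu_j$ with real coefficients. Pairing $\mu$ with an $R_j$ for which $|t_j|$ is largest, we get
\[
\tfrac14\max_j|t_j|\le8m^2\eta\sqrt n\,\|\mu\|_2 .
\]
So the real span $F$ of the $\mu_j$ has dimension $m$. Since $h(\mu)\le m\max_j|t_j|$,
\begin{equation}\label{onF}
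h(\mu)\le32m^3\eta\sqrt n\,\|\mu\|_2,\qquad\mu\in F .
\end{equation}

As $\|\mu\|_1\le8h(\mu)$ and $256m^3\eta\le m^{-10}$, Proposition \ref{good}(b) applies to $F$. The number of exceptional indices is at most $A\delta^7n\le|T|/2$. If $\nu_1,\dots,\nu_m$ is a real orthonormal basis of $F$, it follows that
\[
\sum_{j=1}^mh(\nu_j)\ge\delta^2\sum_{i\in T}\|P_F(a_i\psi_i)\|_2
\ge\delta^2\,\frac{|T|}2\,\frac{\delta}{\sqrt n}\ge\frac12\delta^9\sqrt n .
\]
But \eqref{onF} bounds this sum by $32m^4\eta\sqrt n\le512\,\delta^{72}\sqrt n$. This contradiction proves \eqref{claim}.

\emph{Step 5: distributing the reserved terms.}
Since $Q\delta\le1$, \eqref{claim} provides a partition of $J$ for which all the $X_l$ lie in $\mathcal Z$. Write
\[
X_l=y_l+\sum_{i\in T}w_{il}a_i\psi_i,\qquad\|y_l\|_\infty\le\tfrac18,\quad w_{il}\in[-\delta^2,\delta^2].
\]
Let $\bar y$ and $\bar w_i$ be the averages over $l$, and put $p_{il}=\frac1Q-w_{il}+\bar w_i$. Since $2\delta^2\le1/Q$, these numbers form a probability vector for each $i\in T$. From $\sum_lX_l=0$ we get $\sum_T\bar w_ia_i\psi_i=-\bar y$. Hence
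\[
\sum_{i\in J_l}a_i\psi_i+\sum_{i\in T}p_{il}a_i\psi_i=\frac gQ+y_l-\bar y ,
\]
and the right side has uniform norm at most $\frac38$.

If $T=\emptyset$, take $K_l=J_l$. Otherwise, Lemma \ref{round} and \eqref{reserve} give a partition $T_1,\dots,T_Q$ of $T$ with
\[
\Big\|\sum_{i\in T_l}a_i\psi_i-\sum_{i\in T}p_{il}a_i\psi_i\Big\|_\infty
\le\frac{CQ}{\delta\sqrt n}\sqrt{\delta^6n\ln(1/\delta)}
\le C\delta\sqrt{\ln(1/\delta)}\le\frac18 .
\]
The sets $K_l=J_l\cup T_l$ are then as required.
\end{proof}

\subsection{From splitting to ordering}
Let $\Gamma$ be the best constant in \eqref{steinitz} for our vectors. It is finite, since $\Gamma\le B\sqrt n$. Given $a$ with $\|\sum a_i\psi_i\|_\infty\le1$, take the partition in Proposition \ref{split}. List $K_0$ first, in any order, and then $K_1,\dots,K_Q$. Applying the definition of $\Gamma$ to $\sum_{K_l}a_i\psi_i$, we can order each $K_l$ with $l\ge1$ so that its own partial sums have norm at most $\Gamma/2$. Therefore
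\[
\Gamma\le BQ+\frac Q2+\frac\Gamma2,
\]
and $\Gamma\le(2B+1)Q$, independently of $n$. \qed

\section{Proof of Theorem \ref{main}}\label{gluing}

\subsection{Construction of the system}
We use the real periodized Meyer wavelets $w_{j,x}$, where $j\ge0$ and $1\le x\le2^j$; see \cite[Chapter 3]{Mey}. Together with the constant $1$ they form an orthonormal basis of $L^2(\T)$, and they have the following standard properties.
\begin{itemize}
\item The frequencies of $w_{j,x}$ have modulus strictly between $2^j/3$ and $2^{j+2}/3$.
\item $\sum_x|w_{j,x}|\le C2^{j/2}$ everywhere, and $\|w_{j,x}\|_{L^1}\le C2^{-j/2}$.
\item The orthogonal projections $\Pi_j$ onto the span of $1$ and the levels below $j$ are uniformly bounded on $C(\T)$.
\end{itemize}
In particular, $\Pi_j$ reproduces the polynomials of degree at most $2^j/3$, so
\begin{equation}\label{proj}
\|f-\Pi_jf\|_\infty\le CE_{\lfloor2^j/3\rfloor}(f).
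\end{equation}

Put $\varphi_1=1$. For $n=2^j$, take the vectors of Theorem \ref{finite} and define
\[
\varphi_{n+i}=\frac1{\sqrt n}\sum_{x=1}^n\psi_i(x)\,w_{j,x},\qquad1\le i\le n .
\]
This is an orthonormal change of basis within each level. Hence $\Phi$ is an orthonormal basis with the stated bound on the degrees. The second property above gives
\begin{equation}\label{block}
c\,\Big\|\sum_{i=1}^na_i\psi_i\Big\|_\infty\le\Big\|\sum_{i=1}^na_i\varphi_{n+i}\Big\|_\infty
\le C\Big\|\sum_{i=1}^na_i\psi_i\Big\|_\infty .
\end{equation}
In particular, $\Phi$ is uniformly bounded.

Let $f\in C(\T)$. Its Fourier terms in the block $(2^j,2^{j+1}]$ add up to $\Pi_{j+1}f-\Pi_jf$. Order each block according to Theorem \ref{finite}, and let $\pi$ be the resulting permutation, with $\pi(1)=1$. For $2^j<N\le2^{j+1}$, \eqref{block} and \eqref{proj} give
\[
\|f-S_N^\pi f\|_\infty\le\|f-\Pi_jf\|_\infty+C\|\Pi_{j+1}f-\Pi_jf\|_\infty
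\le CE_{\lfloor2^j/3\rfloor}(f).
\]
Since $N/6\le2^j/3$, this implies \eqref{leb}. The case $N=1$ is \eqref{proj} with $j=0$. \qed

\subsection{Proof of Corollary \ref{Nterm}}
By \eqref{leb}, the terms of any finite combination $u$ of the $\varphi_n$ can be ordered so that all partial sums have norm at most $C\|u\|_\infty$.

Choose combinations $u_j$ of at most $2^j-1$ terms, with $u_0=0$, such that $\|f-u_j\|_\infty\le2\sigma_{2^j-1}(f)$. If the right side vanishes, orthogonality shows that we may take $u_j=f$. The difference $u_{j+1}-u_j$ has at most $3\cdot2^j$ terms and norm at most $4\sigma_{2^j-1}(f)$. Order these terms as above, pad the list with zeros to length $3\cdot2^j$, and concatenate the lists.

If $3(2^j-1)\le N<3(2^{j+1}-1)$, the error after $N$ terms is at most $C\sigma_{2^j-1}(f)$. As $\lfloor N/6\rfloor\le2^j-1$, this proves (i).

For (ii), argue in the same way with $\widetilde\sigma$, taking each $u_j$ to be a coordinate projection of $f$. Each term of $u_{j+1}-u_j$ then inserts or deletes one Fourier term of $f$. \qed

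\section{Comparison with the greedy algorithm}\label{greedy}

The Lebesgue constants of the greedy algorithm do not distinguish $\Phi$ from the trigonometric system.

\begin{proposition}
The system $\Phi$ of \S\ref{gluing} satisfies $\LN\approx\tLN\approx\sqrt N$ in $C(\T)$.
\end{proposition}

\begin{proof}
Let $D^*(N)$ be the supremum of the norms of sums of $N$ distinct coefficient functionals with unimodular coefficients. Orthonormality gives $D^*(N)\le\sqrt N$. For every complete seminormalized biorthogonal system, $\tLN\le\LN\lesssim D^*(N)$; see \cite[Theorem 1.1 and \S5.5]{BBGHO}. This proves the upper bound.

For the lower bound we may assume that $N$ is large. Take $n=2^j\in(N/2,N]$ and unimodular $\lambda_i$ with $\lambda_i\psi_i(1)=|\psi_i(1)|$. Since $\sum_i|\psi_i(1)|^2=n$, we have $\|\sum\lambda_i\psi_i\|_\infty\ge cn$. Lemma \ref{round}, with $Q=2$, gives a partition $T_1,T_2$ of $\{1,\dots,n\}$ for which both sums $\sum_{T_l}\lambda_i\psi_i$ are within $C\sqrt n$ of $\frac12\sum\lambda_i\psi_i$. By \eqref{block}, the functions $f_l=\sum_{T_l}\lambda_i\varphi_{n+i}$ satisfy
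\[
\|f_1-f_2\|_\infty\le C\sqrt n,\qquad\|f_2\|_\infty\ge cn .
\]
Form $f$ by adding to $f_1-f_2$ a further $N-|T_1|$ elements of $\Phi$ from other blocks, with coefficient one. Then $\widetilde\sigma_N(f)\le C\sqrt n$, while one greedy approximant of order $N$ leaves the remainder $-f_2$. Hence $\tLN\ge c\sqrt N$.
\end{proof}

Our construction is probabilistic, and the uniform bound it gives is large. This leaves two natural problems.

\medskip\noindent\textbf{Question 1.} Is there an explicit system satisfying Theorem \ref{main}?

\medskip\noindent\textbf{Question 2.} Does Theorem \ref{finite} hold, for infinitely many $n$, with vectors all of whose entries have modulus one?

\end{document}
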